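\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sms}{\setminus}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invariant measures and polynomial Schwarzian derivative]
{Invariant measures of sub-hyperbolic functions with polynomial Schwarzian derivative: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

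\begin{abstract}
Let $f$ be a sub-hyperbolic meromorphic function of order $\rho$ with polynomial Schwarzian derivative and with an asymptotic value in the Julia set, and let $m$ be its $h$-conformal measure. Mayer and Urba\'nski proved that $f$ has a $\sg$-finite invariant measure $\mu\ll m$, that $\mu$ is finite exactly when $h>3\rho/(\rho+1)$, and that it is then metrically exact. We give a short proof of this theorem, including the construction of $m$. The argument uses only the visits of orbits to one disc about infinity. It needs no value distribution theory and no induced Markov map.
\end{abstract}

\maketitle

\section{Introduction}

A logarithmic singularity compresses a half-plane into a punctured disc. If the corresponding asymptotic value has a bounded orbit in the Julia set, then an orbit that passes near infinity may afterwards be held near the post-singular set for a long time. As a result, an absolutely continuous invariant measure can have infinite mass. Functions with polynomial Schwarzian derivative have logarithmic singularities and no critical points, so they show this effect in isolation.

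Kotus and \'Swi\c atek \cite{KS} found an integrability condition under which a meromorphic Misiurewicz map has an invariant probability absolutely continuous with respect to area. Mayer and Urba\'nski \cite{MU} obtained a sharp criterion for conformal measures of sub-hyperbolic functions with polynomial Schwarzian derivative. Their proof uses Nevanlinna theory to bound the transfer operator and a theorem of Martens \cite{Ma} to produce the invariant measure. It then estimates the masses of a nested sequence of neighbourhoods of the post-singular set. Later Dobbs \cite{Do}, following work with Skorulski \cite{DS}, replaced Martens' theorem by nice sets and the folklore theorem for induced Markov maps. He also proved that the condition of \cite{KS} is necessary, by applying Kac's formula to a neighbourhood of infinity. His argument takes the conformal measure as given and does not address sufficiency.

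Here we give a direct proof of the whole of \cite[Theorem 1.1]{MU}, in the following form. The definitions are in Sections 2 and 3.

\begin{thm}\label{main}
Let $f$ be a sub-hyperbolic meromorphic function of order $\rho$ with polynomial Schwarzian derivative, and let $h$ be the critical exponent of its Poincar\'e series. The Patterson--Sullivan construction yields an $h$-conformal measure $m$, and there is no other. Up to a constant factor, there is exactly one nonzero $\sg$-finite invariant measure $\mu\ll m$. If the Julia set contains an asymptotic value, then
\[
\mu\ \text{ is finite}\qquad\text{if and only if}\qquad h>3\frac{\rho}{\rho+1}.
\]
If it contains none, then $\mu$ is finite. Whenever $\mu$ is finite, $(f,\mu)$ is metrically exact and its natural extension is K-mixing.
\end{thm}

The presence of an asymptotic value in the Julia set is tacit in \cite{MU}, and the criterion requires it. For example, $\frac12\tan z$ is hyperbolic and has real prepoles, so that $\mu$ is finite although $h\le1<3/2$.

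The proof works with a single disc $X$ about $\infty$ and rests on three observations.
\begin{enumerate}
\item The first entry time to $X$ is integrable for every conformal measure, because certain pullbacks of small discs about prepoles have bounded overlap (Lemma \ref{entry}). This gives recurrence, and it replaces all estimates near the post-singular set that concern orbits other than those of the asymptotic values.
\item An invariant density is given by a formula: it is the lower limit of the normalized Poincar\'e series (Proposition \ref{density}). Bounds for it are needed only on $X$, where they are Koebe's theorem.
\item The Julia set in $X$ is covered by boxes indexed by a separated set of points $\zeta$ in the plane. A box has mass comparable to $|\zeta|^{-s}$, where $s=h(\rho+1)/\rho$, and mean return time comparable to $1+|\im\zeta|$. Kac's formula therefore gives both directions of the criterion at once: $\sum(1+|\im\zeta|)|\zeta|^{-s}$ converges if and only if $s>3$.
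\end{enumerate}

Several ingredients come from earlier work. The boxes and their lattice sum are a variant of those in \cite{MU}. So is the idea of using the finite mass of $m$ to exclude an atom at $\infty$. The use of Kac's formula near $\infty$ is from \cite{Do}, and it has a precedent for interval maps in \cite{BM}. The formula for the density is an Abel-summed form of Martens' ratios, combined with the classical fact that recurrence makes a subinvariant measure invariant. Passing to the large scale along an expanding orbit goes back to Sullivan \cite{Su}, and the density point argument for exactness is standard. No result of \cite{MU}, \cite{KS}, \cite{Do} or \cite{Ma} is used.

\section{The functions and their inverse branches}

\subsection{Definitions}
Throughout, $f:\C\to\oc$ is a transcendental meromorphic function whose Schwarzian derivative is a polynomial of degree $p-2$. It has no critical points, and its set $\cA$ of asymptotic values is finite \cite{Ne}. The Julia set $J$ contains $\infty$ and is compact, perfect and completely invariant \cite{Be}. A \emph{prepole of order} $n\ge0$ is a point of $f^{-n}(\infty)$.

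Distances, discs $D(z,r)$, open neighbourhoods $B(E,r)$ and derivatives $|f'|_\sg$ refer to the spherical metric. The branch of $f^{-n}$ that sends $f^n(z)$ to $z$ is written $f_z^{-n}$. The symbols $\preceq$ and $\asymp$ denote inequality and equality up to constant factors. These factors may depend on $f$ and on the conformal measure under consideration.

\begin{dfn}
The function $f$ is \emph{sub-hyperbolic} if $\cP=\overline{\bigcup_{n\ge0}f^n(\cA)}$ is a compact subset of $\C$ and, for some $q\ge1$, we have $|(f^q)'|_\sg>2$ on $K=\cP\cap J$.
\end{dfn}

We assume this from now on. In \cite{MU} the union starts at $n=1$, which makes no difference to the expansion since $\cA$ is finite and $f$ has no critical points. The further conditions imposed there on the asymptotic values will not be needed. Note that $f(\cP)\subset\cP$, and that all branches of all $f^{-n}$ are defined on any disc disjoint from $\cP$.

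\subsection{The behaviour at infinity}
We use the classical asymptotic integration of the Schwarzian equation; see \cite[Section 5.6]{Hi} and \cite{Ne}.

\begin{fact}\label{hille}
The order of $f$ is $\rho=p/2$. There are $\kappa>0$, angles $\theta_j=\theta_0+2\pi j/p$ and M\"obius maps $M_j$, $1\le j\le p$, with the following property. For every $\delta>0$ and large $z$ with $|\arg z-\theta_j|<\pi/\rho-\delta$,
\[
f=M_j(e^{iF_j}),\qquad F_j\text{ holomorphic},\qquad F_j(z)=\kappa\,(e^{-i\theta_j}z)^\rho\,(1+o(1)).
\]
The asymptotic values of $f$ are the points $M_j(0)$ and $M_j(\infty)$.
\end{fact}

Put $\beta=1+1/\rho$ and $H=\{\zeta:|\zeta|>R_0,\ |\arg\zeta|<2\pi/3\}$, with $R_0$ large. In the variable $\xi=\kappa(e^{-i\theta_j}z)^\rho$ we have $F_j/\xi\to1$, and hence $dF_j/d\xi\to1$ by Cauchy's estimate. By Rouch\'e's theorem, for large $\zeta$ with $|\arg\zeta|<3\pi/4$ the equation $F_j=\zeta$ has exactly one solution with $|\xi-\zeta|<|\zeta|/10$. Let $\Phi_j(\zeta)$ be the corresponding point $z$. Then $\Phi_j$ is univalent on the Euclidean $1$-neighbourhood of $H$, and
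\begin{equation}\label{chart}
f(\Phi_j(\zeta))=M_j(e^{i\zeta}),\qquad |\Phi_j(\zeta)|\asymp|\zeta|^{1/\rho},\qquad
\frac{|\Phi_j'(\zeta)|}{1+|\Phi_j(\zeta)|^2}\asymp|\zeta|^{-\beta}.
\end{equation}
The set $\Phi_j(H)$ contains all large $z$ with $|\arg z-\theta_j|\le\pi/p$. So these $p$ sets cover a punctured neighbourhood of $\infty$.

By \eqref{chart}, every $w\notin\cA$ has preimages arbitrarily close to $\infty$. In particular $f$ has infinitely many poles, and so the prepoles are dense in $J$ \cite{Be}.

\subsection{Inverse branches}
Fix two poles. A branch $\psi$ of $f^{-n}$, $n\ge1$, omits $\infty$ and at least one of these poles, say $v$. Suppose that $\psi$ is defined on a disc $D(w,2r)$ smaller than a hemisphere. Koebe's theorems, applied to the zero-free univalent function $\psi-v$, give a constant $L\ge1$ depending only on $f$ such that
\begin{equation}\label{koebe}
|\psi'(x)|_\sg\le L|\psi'(y)|_\sg,\qquad 1+|\psi(x)|\le L(1+|\psi(y)|)\qquad (x,y\in D(w,r)).
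\end{equation}
Consequently, for $0<r'\le r$,
\begin{equation}\label{discs}
D\big(\psi(w),L^{-1}r'|\psi'(w)|_\sg\big)\subset\psi(D(w,r'))\subset D\big(\psi(w),Lr'|\psi'(w)|_\sg\big).
\end{equation}

Near $K$, the map $f$ expands the metric $\sum_{i<q}2^{-i/q}|(f^i)'|_\sg\,d\sg$ by the factor $2^{1/q}$. Its local inverses therefore contract small discs of this metric. This gives the usual property of expanding sets, for some small $\eta>0$:
\begin{itemize}
\item[(E)] If $z,\dots,f^{n-1}(z)\in B(K,\eta)$, then $f_z^{-n}$ is defined on $D(f^n(z),2\eta)$ and satisfies $|(f_z^{-n})'|_\sg\preceq2^{-n/q}$ there.
\end{itemize}
For $a\in K$ we write $\lambda_n=\lambda_n(a)=|(f^n)'(a)|_\sg$. Then $\lambda_{n+1}\asymp\lambda_n$, and $\log\lambda_n\asymp n$ for large $n$.

\begin{lem}\label{pull}
For every $R$ there is $r>0$ such that $f_z^{-n}$ is defined on $D(f^n(z),r)$ whenever $z\in J$ and $|f^i(z)|\le R$ for $0\le i<n$.
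\end{lem}

\begin{proof}
Write $z_i=f^i(z)$. Let $k<n$ be the last index with $z_k\notin B(K,\eta)$; if there is none, use (E). Let $\delta>0$ be the distance between the disjoint compact sets $J\sms B(K,\eta)$ and $\cP$. Apply (E) to $z_{k+1},\dots,z_{n-1}$, and use that $f$ is a local diffeomorphism at every point of the compact set $\{|z|\le R\}$. We find $r$, depending only on $R$, such that $f_{z_k}^{-(n-k)}$ is defined on $D(z_n,r)$ and maps it into $D(z_k,\delta)$. The latter disc misses $\cP$, so $f_z^{-k}$ is defined on it.
\end{proof}

\subsection{A covering by boxes}
Fix a small $r_1$ with $D(\infty,2r_1)\cap\cP=\emptyset$ and put $Y=D(\infty,r_1)$. Then \eqref{koebe} holds on $Y$ for all inverse branches. Next fix
\[
X=D(\infty,r_0)=\{|z|>R\}\cup\{\infty\}
\]
so small that $3L^2r_0\le r_1$, that $R\ge L(1+\max_{\cP}|z|)$, and that $X\sms\{\infty\}\subset\bigcup_j\Phi_j(H)$.

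For each $j$, choose a maximal $1$-separated subset $\cZ_j$ of
\[
\{\zeta\in H:\Phi_j(\zeta)\in J\}=\{\zeta\in H:M_j(e^{i\zeta})\in J\},
\]
and let $\cZ$ be the disjoint union of the $\cZ_j$. The \emph{box} of $\zeta\in\cZ_j$ is
\[
Q_\zeta=\Phi_j(\{\zeta':|\zeta'-\zeta|<1\}).
\]
The boxes cover $J\cap X\sms\{\infty\}$, they have bounded overlap, and all but finitely many lie in $X$.

\begin{lem}\label{box}
For each $\zeta\in\cZ$ there is an integer $N=N_\zeta\asymp1+|\im\zeta|$ such that
\begin{enumerate}
\item[(a)] $f^N$ is injective on $Q_\zeta$, and $|(f^N)'|_\sg\asymp|\zeta|^\beta$ there;
\item[(b)] $f^N(Q_\zeta)$ contains a disc centred in $J$ whose radius does not depend on $\zeta$;
\item[(c)] $f^i(Q_\zeta)\cap X=\emptyset$ for $0<i<N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta\in\cZ_j$ and $y=|\im\zeta|$. Put $a=M_j(0)$ if $\im\zeta\ge0$, and $a=M_j(\infty)$ otherwise. On the unit disc about $\zeta$, the map $f\circ\Phi_j=M_j(e^{i\,\cdot})$ is injective and takes values in a disc $D(a,Ce^{-y})$. Its derivative, from the Euclidean to the spherical metric, is $\asymp e^{-y}$.

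For $y$ below a large constant, take $N=1$. For larger $y$ we have $a\in J$, because $f(Q_\zeta)$ meets $J$ and $\cA$ is finite. Let $n$ be the largest integer with $\eta/(L\lambda_n)\ge Ce^{-y}$, and take $N=n+1$. Then $\lambda_n\asymp e^y$ and $n\asymp y$. By (E) and \eqref{discs},
\[
f(Q_\zeta)\subset f_a^{-n}\big(D(f^n(a),\eta)\big).
\]
By \eqref{koebe}, $f^n$ is injective on this set with derivative $\asymp e^y$. The second inequality in \eqref{koebe}, applied to $f^i\circ f_a^{-n}$ for $0\le i<n$, gives (c) by the choice of $R$.

In both cases $f^N\circ\Phi_j$ is injective on the unit disc about $\zeta$, with derivative $\asymp1$. This gives (b) and, with \eqref{chart}, also (a).
\end{proof}

\begin{lem}\label{sums}
If $\cA\cap J\ne\emptyset$, then
\[
\sum_{\zeta\in\cZ}|\zeta|^{-s}<\infty\iff s>2,\qquad\qquad
\sum_{\zeta\in\cZ}N_\zeta|\zeta|^{-s}<\infty\iff s>3.
\]
If $\cA\cap J=\emptyset$, then each series converges if and only if $s>1$.
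\end{lem}

\begin{proof}
The set $\{\zeta:M_j(e^{i\zeta})\in J\}$ is nonempty and $2\pi$-periodic. If $\cA\cap J=\emptyset$, it lies in a horizontal strip, and the last assertion follows.

Now suppose that $a=M_j(0)\in J$; the case of $M_j(\infty)$ is symmetric. As $J$ is compact and perfect, there is $c>0$ such that $D(x,\eta)\sms D(x,c)$ meets $J$ for all $x\in J$. Pulling back by $f_a^{-n}$ and using \eqref{discs}, we get points $w_n\in J$ with $\dist(w_n,a)\asymp1/\lambda_n$. The solutions of $M_j(e^{i\zeta})=w_n$ form a $2\pi$-periodic row at height $\log\lambda_n+O(1)$. These heights tend to infinity with bounded gaps. Hence every point of the first quadrant is within a bounded distance of $\cZ_j$. Since each of the sets $\cZ_1,\dots,\cZ_p$ is separated, the two series converge together with $\sum_{k,l\ge1}(k+l)^{-s}$ and $\sum_{k,l\ge1}l\,(k+l)^{-s}$ respectively.
\end{proof}

\section{Conformal measures}

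Let $t>0$. A Borel probability measure $m$ on $J$ is \emph{$t$-conformal} if $m(f(E))=\int_E|f'|_\sg^t\,dm$ for every Borel set $E\subset\C$ on which $f$ is injective. An atom at $\infty$ is allowed. For Borel functions $u\ge0$, put
\[
\cL_tu(w)=\sum_{f(z)=w}|f'(z)|_\sg^{-t}u(z).
\]
Cutting $\C$ into countably many sets on which $f$ is injective, we see that images and preimages of null sets are null, and that
\begin{equation}\label{dual}
\int_{f^{-1}(E)}u\,dm=\int_E\cL_tu\,dm .
\end{equation}

\subsection{Two estimates}
In this subsection $m$ is any $t$-conformal measure.

\begin{lem}\label{mass}
We have $m(\cA)=0$, and discs of a given radius centred in $J$ have measure bounded away from zero. Moreover, $m(Q_\zeta)\asymp|\zeta|^{-t\beta}$.
\end{lem}

\begin{proof}
For $a\in\cA\cap J$ we have $m(\{a\})\le\lambda_n^{-t}\to0$. An open set that meets $J$ contains a prepole. If it were null, then so would be a neighbourhood of $\infty$, and hence $\oc\sms\cA$, which is absurd. The uniform lower bound follows by compactness. The last assertion follows from Lemma \ref{box}(a),(b).
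\end{proof}

Let $\tau_0(z)=\inf\{n\ge0:f^n(z)\in X\}$ be the first entry time to $X$.

\begin{lem}\label{entry}
We have $\int\tau_0\,dm<\infty$. In particular, if $m(\{\infty\})=0$, then almost every orbit visits $X$ infinitely often.
\end{lem}

\begin{proof}
Let $3r$ be a small radius given by Lemma \ref{pull} for the number $R$ that defines $X$. Cover $J$ by finitely many discs $D_l=D(x_l,r)$ centred at prepoles. Let $q_l$ be the order of $x_l$ and put $q_*=\max q_l$. Let $\tau_0'$ be the first entry time to $X'=\{|z|>L(1+R)\}\cup\{\infty\}$. Choose discs $B_l\subset D_l$ about $x_l$ with $f^{q_l}(B_l)\subset X'$. They have positive measure.

Let $n\ge1$, and let $\Psi_{n,l}$ be the set of branches $f_z^{-n}$ with $z\in J$, $\tau_0(z)\ge n$ and $f^n(z)\in D_l$. Each $\psi\in\Psi_{n,l}$ is defined on $D(x_l,2r)$. By \eqref{koebe}, we have $m(\psi(D_l))\preceq m(\psi(B_l))$, and $f^i(\psi(D_l))$ misses $X'$ for $0\le i<n$. Thus $n\le\tau_0'\le n+q_*$ on $\psi(B_l)$. Distinct branches on $D_l$ have disjoint images, and therefore
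\[
m(\tau_0\ge n)\le\sum_l\sum_{\psi\in\Psi_{n,l}}m(\psi(D_l))
\preceq\sum_l\sum_{\psi\in\Psi_{n,l}}m(\psi(B_l))
\preceq m(n\le\tau_0'\le n+q_*).
\]
The sum of the last terms over $n$ is at most $q_*+1$.

If $m(\{\infty\})=0$, then the prepoles form a null set, and so does $\bigcup_nf^{-n}\{\tau_0=\infty\}$. Every other point visits $X$ infinitely often.
\end{proof}

\subsection{The Patterson--Sullivan measure}
For a prepole $z$ of order $n$ put $\Lambda(z)=|(f^n)'(z)|_\sg$. The \emph{Poincar\'e series} and its \emph{critical exponent} are
\[
\Sigma(t)=\sum_{z\text{ prepole}}\Lambda(z)^{-t},\qquad h=\inf\{t:\Sigma(t)<\infty\}.
\]
If $z$ has order $n$, then $f_z^{-n}(Y)$ contains $D(z,r_1/(L\Lambda(z)))$, and it contains no other prepole of order at most $n$. So the prepoles with $\Lambda\le T$ are $r_1/(LT)$-separated, and
\begin{equation}\label{count}
\#\{\Lambda\le T\}\preceq T^2\qquad(T\ge1).
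\end{equation}
Hence $h\le2$. By \eqref{chart} there is a sequence of poles whose $k$-th term has $\Lambda\asymp k^\beta$, so $h\ge1/\beta>0$.

Patterson's lemma \cite[Lemma 3.1]{Pa} provides a positive nondecreasing function $b$ with two properties. First, $\Sigma_b(t)=\sum b(\Lambda)\Lambda^{-t}$ converges for $t>h$ and diverges for $t=h$. Second, for every $\e>0$,
\begin{equation}\label{slow}
b(xy)\le y^\e b(x)\qquad\text{for all $y\ge1$ and all }x\ge x_0(\e).
\end{equation}
Up to a constant factor depending on $\e$, \eqref{slow} then holds for all $x\ge\min\Lambda$. The \emph{Patterson--Sullivan construction} takes a weak limit $m$, along a sequence $t\searrow h$, of
\[
\nu_t=\frac1{\Sigma_b(t)}\sum_{z\text{ prepole}}b(\Lambda(z))\Lambda(z)^{-t}\delta_z .
\]

\begin{prop}\label{PS}
The measure $m$ is $h$-conformal, and no $h$-conformal measure has an atom at $\infty$.
\end{prop}

\begin{proof}
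Let $V\Subset\C$ be a disc on which $f$ is injective, and let $g\in C_c(V)$. Since $\Lambda=|f'|_\sg\cdot\Lambda\circ f$,
\[
\int_{f(V)}g\circ(f|_V)^{-1}\,d\nu_t=\int g\,|f'|_\sg^t\,\frac{b(\Lambda\circ f)}{b(\Lambda)}\,d\nu_t .
\]
By \eqref{slow}, the quotient is bounded on $V$ and tends to $1$ as $\Lambda\to\infty$. Each finite set $\{\Lambda\le T\}$ has $\nu_t$-mass tending to $0$, because $\Sigma_b(t)\to\infty$. Passing to the limit shows that $m$ is $h$-conformal.

By Lemma \ref{mass} and the bounded overlap of the boxes, $\sum_\cZ|\zeta|^{-h\beta}<\infty$. By Lemma \ref{sums}, $\sum_\cZ|\zeta|^{-(h-\e)\beta}<\infty$ for some $\e\in(0,h)$. For large $\zeta$, the map $f^{N_\zeta}$ sends the prepoles in $Q_\zeta$ injectively to prepoles, and it divides $\Lambda$ by a factor $y\asymp|\zeta|^\beta$ with $y\ge1$. So \eqref{slow} gives
\[
\nu_t(Q_\zeta)\preceq|\zeta|^{-(h-\e)\beta}\qquad\text{uniformly in }t>h .
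\]
Therefore $\nu_t(\{T<|z|<\infty\})\to0$ as $T\to\infty$, uniformly in $t$. Since also $\nu_t(\{\infty\})\to0$, we get $m(\{\infty\})=0$.

Now Lemma \ref{entry}, the Borel--Cantelli lemma and \eqref{koebe} give
\begin{equation}\label{div}
\infty=\sum_{n\ge0}m(f^{-n}(X))\preceq\Sigma(h).
\end{equation}
Any $h$-conformal measure $\nu$ gives the set of prepoles the mass $\nu(\{\infty\})\Sigma(h)$. Hence $\nu(\{\infty\})=0$.
\end{proof}

If $J=\oc$, then \eqref{div} also holds with normalized spherical area in place of $m$ and with $2$ in place of $h$. So in this case $h=2$, and area is an $h$-conformal measure.

\subsection{Ergodicity and exactness}
From now on $m$ is any $h$-conformal measure.

\begin{lem}\label{tail}
Let $E$ and $E_n$ be Borel subsets of $J$ with $m(E)>0$ and $E=f^{-n}(E_n)$ modulo $m$ for all $n\ge1$. Then $\liminf_{n}m(J\sms E_n)=0$.
\end{lem}

\begin{proof}
By the density theorem for Radon measures \cite[Corollary 2.14]{Mat} and Lemma \ref{entry}, there is a density point $z$ of $E$ with $f^n(z)\in X$ for infinitely many $n$. For these $n$ put
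\[
\psi=f_z^{-n},\qquad\Lambda_n=\Lambda(\psi(\infty)),\qquad B_n=D(z,2Lr_0/\Lambda_n).
\]
We have $\Lambda_n\to\infty$ by \eqref{count}. By \eqref{discs} and the choice of $r_0$, we have $\psi(X)\subset B_n\subset\psi(Y)$, and so $m(B_n)\preceq\Lambda_n^{-h}$. Hence
\[
m\big(X\sms f^{-1}(E_{n+1})\big)\asymp\Lambda_n^h\,m(\psi(X)\sms E)\preceq\frac{m(B_n\sms E)}{m(B_n)}\longrightarrow0 .
\]
The left side is the mass of $J\sms E_{n+1}$ for the measure $f_*(m|_X)$. Since $f(X\sms\{\infty\})\supset\oc\sms\cA$ and $m(\cA)=0$, we have $m\ll f_*(m|_X)$. So $m(J\sms E_{n+1})\to0$ along our sequence.
\end{proof}

\begin{cor}\label{erg}
The measure $m$ is ergodic, and it is the only $h$-conformal measure. Every invariant probability measure $\mu\ll m$ is metrically exact, that is, trivial on $\bigcap_nf^{-n}(\mathcal B)$, where $\mathcal B$ is the Borel $\sg$-algebra.
\end{cor}

\begin{proof}
For ergodicity take $E_n=E$. If $m_1$ and $m_2$ are $h$-conformal, then so is their average, which is therefore ergodic. By conformality, the density of $m_1$ with respect to the average is $f$-invariant. It is thus constant, and $m_1=m_2$.

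Finally, let $E=f^{-n}(E_n)$ for all $n$, with $\mu(E)>0$. Then $\mu(J\sms E)=\mu(J\sms E_n)$. This tends to $0$ along a subsequence, because $\mu$ is finite and $\mu\ll m$.
\end{proof}

\section{Invariant measures}

\subsection{A formula for the density}
Fix a sequence $t_k\searrow h$ and define on $J$
\[
G_t=\sum_{n\ge0}\cL_t^n1,\qquad\qquad\ph=\liminf_{k\to\infty}\frac{G_{t_k}}{\Sigma(t_k)} .
\]

\begin{prop}\label{density}
The measure $\mu=\ph\,m$ is $\sg$-finite, invariant and equivalent to $m$, and $\ph\asymp1$ on $J\cap X$. Every $\sg$-finite invariant measure absolutely continuous with respect to $m$ is a multiple of $\mu$.
\end{prop}

\begin{proof}
Since $G_t(\infty)=\Sigma(t)$, \eqref{koebe} gives $L^{-h}\le\ph\le L^h$ on $J\cap X$. Since $\cL_tG_t\le G_t$, Fatou's lemma gives $\cL_h\ph\le\ph$. Thus $\mu(f^{-1}(E))\le\mu(E)$ for all $E$, by \eqref{dual}. The sets $f^{-n}(X)$ therefore have finite $\mu$-measure. They cover almost all of $J$, so $\mu$ is $\sg$-finite and $\ph<\infty$ almost everywhere.

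Put $u=\ph-\cL_h\ph\ge0$. By \eqref{dual},
\[
\int u\sum_{n\ge0}1_{f^{-n}(X)}\,dm=\sum_{n\ge0}\Big(\mu(f^{-n}(X))-\mu(f^{-n-1}(X))\Big)\le\mu(X)<\infty .
\]
The sum under the integral is infinite almost everywhere, by Lemma \ref{entry}. Hence $u=0$ almost everywhere, and $\mu$ is invariant. Every point of $J\sms\cA$ has a preimage in $X$, so $\ph\ge\cL_h\ph>0$ there. Thus $\mu$ is equivalent to $m$.

A measure-preserving map is conservative if almost every orbit enters a fixed set of finite measure. A conservative ergodic nonsingular map has, up to a factor, at most one absolutely continuous $\sg$-finite invariant measure. These two facts \cite[Theorems 1.1.7 and 1.5.6]{Aa} give the last assertion.
\end{proof}

\subsection{The total mass}
Let $\tau=1+\tau_0\circ f$. On $X$ this is the first return time, and outside $X$ it equals $\tau_0$.

\begin{prop}\label{finite}
The measure $\mu$ is finite if and only if $\sum_{\zeta\in\cZ}N_\zeta|\zeta|^{-h\beta}<\infty$.
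\end{prop}

\begin{proof}
The set $f^{-1}\{\tau_0=n\}$ is the disjoint union of $\{\tau_0=n+1\}$ and $X\cap\{\tau=n+1\}$. Since $\mu$ is invariant and $\mu(X)<\infty$, induction gives $\mu(\tau_0=n)=\mu(X\cap\{\tau>n\})$. Summing over $n\ge0$ we obtain Kac's formula, and with $\ph\asymp1$ on $J\cap X$ it gives
\[
\mu(J)=\int_X\tau\,d\mu\asymp\int_X\tau\,dm .
\]
On $Q_\zeta$ we have $\tau=N+\tau_0\circ f^N$ with $N=N_\zeta$, by Lemma \ref{box}(c). Hence, by Lemma \ref{box}(a),
\[
\int_{Q_\zeta}\tau\,dm\asymp|\zeta|^{-h\beta}\int_{f^N(Q_\zeta)}(N+\tau_0)\,dm\asymp N_\zeta|\zeta|^{-h\beta}.
\]
In the last step, the upper bound is Lemma \ref{entry}, and the lower bound follows from Lemmas \ref{box}(b) and \ref{mass}. The boxes cover almost all of $X$ with bounded overlap, and all but finitely many lie in $X$. Summing over $\zeta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
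Proposition \ref{PS} and Corollary \ref{erg} give the assertions about $m$, and Proposition \ref{density} gives the existence and uniqueness of $\mu$.

If $\cA\cap J\ne\emptyset$, then by Proposition \ref{finite} and Lemma \ref{sums}, $\mu$ is finite if and only if $h\beta>3$, that is, $h>3\rho/(\rho+1)$. If $\cA\cap J=\emptyset$, then $N_\zeta$ is bounded and $\sum|\zeta|^{-h\beta}\asymp\sum m(Q_\zeta)<\infty$, so $\mu$ is finite.

A finite $\mu$, once normalized, is exact by Corollary \ref{erg}. The natural extension of an exact endomorphism of a Lebesgue space is a K-automorphism, by Rokhlin's theorem \cite{Ro}.
\end{proof}

\end{document}
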